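\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{parraf}[thm]{}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{thm}

\newcommand{\WL}{\widehat{L}}
\newcommand{\WCL}{\widehat{\mathcal{L}}}
\newcommand{\om}{\widehat{\Omega}}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FU}{\mathfrak U}
\newcommand{\FX}{\mathfrak X}
\newcommand{\FY}{\mathfrak Y}
\newcommand{\FZ}{\mathfrak Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
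\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\sfn}{\mathsf{FS}}
\newcommand{\D}{\boldsymbol{\mathsf{D}}}
\newcommand{\Dc}{\D^{-}_{\mathsf c}}
\newcommand{\R}{\boldsymbol{\mathsf{R}}}
\newcommand{\LD}{\boldsymbol{\mathsf{L}}}
\newcommand{\RLA}{\boldsymbol{\Lambda}}
\newcommand{\RGA}{\boldsymbol{\Gamma}}
\newcommand{\lt}{\otimes^{\mathsf L}}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\xto}{\xrightarrow}
\newcommand{\tr}{\triangle}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
\newcommand{\rshom}{\R\CH\mathit{om}}

\begin{document}

\title[Coherence of the cotangent complex]{Coherence of the cotangent complex for arbitrary morphisms of formal schemes}
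\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete cotangent complex of a morphism $f\colon\FX\to\FY$ of locally noetherian formal schemes is known to have coherent cohomology when $f$ is of pseudo finite type. We prove that, for arbitrary $f$, it has coherent cohomology if and only if this is so in degrees $0$ and $-1$, and we give the local structure of such morphisms. Over a quasi-excellent base the condition amounts to the coherence of the module of differentials and the finiteness of the imperfection modules of the residue extensions. For every morphism between quasi-excellent formal schemes, the cohomology in degrees $\le-2$ is coherent and is not changed by completion. This range is optimal, also in characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we determine the morphisms of locally noetherian formal schemes whose cotangent complex has coherent cohomology. We also show that, between quasi-excellent formal schemes, coherence can fail only in degrees $0$ and $-1$.

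P\'erez Rodr\'{\i}guez \cite{P} attaches to a morphism $f\colon\FX\to\FY$ the complete cotangent complex $\WCL_{\FX/\FY}=\RLA_\FX(\CL_{\FX/\FY})$, obtained from Illusie's complex \cite{Il} by local homology. When $f$ is of pseudo finite type, that is, when the morphism $X_0\to Y_0$ of underlying reduced schemes is of finite type, she proves that $\WCL_{\FX/\FY}$ has coherent cohomology \cite[Proposition 3.10]{P}, controls deformations and detects smoothness. Adic morphisms of finite type over a valuation ring had been treated by Gabber and Ramero \cite{GR}. The hypothesis excludes henselizations, infinite residue extensions and $p$-adic rings such as $\mathbb Z_p[[x]]$ over $\mathbb Z_p$. For the module of differentials alone, a wider class of morphisms is used by Crew \cite{C}.

The closest results without a finite type hypothesis rely on the Frobenius map. A noetherian $F$-finite ring is excellent (Kunz \cite{K}) and is a quotient of a regular ring (Gabber \cite[Remark 13.6]{G}; see also \cite{BBST}). Finite generation of its Andr\'e--Quillen homology was obtained by Dundas and Morrow \cite{DM}, who also treat $\mathbb Z_{(p)}$-algebras with $p$-power torsion coefficients, and by Ionescu \cite{Io}. Lurie \cite[Theorem 3.5.1]{L} characterizes $F$-finiteness by the finiteness of the absolute cotangent complex. Fink \cite{Fi} factors any map of noetherian $F$-finite rings into a polynomial extension, a relatively perfect map and a surjection. Our results hold in all characteristics, and their proofs do not use the theorems just quoted.

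\vspace{10pt}

The paper is arranged as follows. Section \ref{sec1} collects the facts on Andr\'e--Quillen homology and derived completion that we need.

In Section \ref{sec2} we prove that, for any map of noetherian adic rings, finiteness of the complete cotangent complex in homological degrees $0$ and $1$ implies finiteness in all degrees (Theorem \ref{affine}). The role of Gabber's construction is played by the universal pro-infinitesimal thickening, an idea taken from Fontaine \cite[\S1]{Fo}.

Section \ref{sec3} deals with quasi-excellent rings. For any homomorphism between them, Andr\'e--Quillen homology with finitely generated coefficients is finitely generated in degrees $\ge2$ (Theorem \ref{higher}). We also prove a relative form of Kunz's theorem, valid in every characteristic (Theorem \ref{kunz}). The local step extends Andr\'e's theorem on the localization of formal smoothness \cite{An2}. The use of separation properties of differentials in this circle of questions goes back to Brezuleanu and Radu \cite{BR}.

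Section \ref{sec4} contains the main results. For an \emph{arbitrary} morphism $f\colon\FX\to\FY$ of locally noetherian formal schemes we obtain:
\begin{itemize}
\item \textbf{criterion for coherence} (Theorem \ref{mainA}): $\WCL_{\FX/\FY}\in\Dc(\FX)$ if and only if $\CH^0(\WCL_{\FX/\FY})$ and $\CH^{-1}(\WCL_{\FX/\FY})$ are coherent. This depends only on $X_0\to Y_0$, and it holds exactly when $f$ factors locally as
\[
\FU\inc\FZ\to\mathbb A^r_\FY\to\FY,
\]
with $\FZ$ locally noetherian, the first map a closed immersion and the second formally \'etale;
\item \textbf{criterion by differentials} (Theorem \ref{mainB}): if $Y_0$ is quasi-excellent, then $\WCL_{\FX/\FY}\in\Dc(\FX)$ if and only if $\om^1_{\FX/\FY}$ is coherent and the residue extensions of $f$ have finite-dimensional imperfection modules. The last condition can be omitted for all $f$ precisely when the residue fields of $\FY$ of positive characteristic are $F$-finite (Corollary \ref{bases});
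\item \textbf{coherence in degrees $\le-2$} (Theorem \ref{mainC}): if $X_0$ and $Y_0$ are quasi-excellent, then, with no condition on $f$,
\[
\CH^{-i}(\CL_{\FX/\FY})\longrightarrow\CH^{-i}(\WCL_{\FX/\FY})
\]
is an isomorphism of coherent sheaves for every $i\ge2$.
\end{itemize}
As a consequence, a noetherian ring with finitely generated differentials over $\mathbb Z$, or over a field of characteristic zero, is excellent and is a quotient of a regular ring (Corollary \ref{gabber}). The examples \ref{ex1}--\ref{ex4} show that the ranges of degrees are optimal, and that the last two theorems fail without quasi-excellence.

Finally, Section \ref{sec5} removes the pseudo finite type hypothesis from the obstruction theory of \cite{P} and from its criterion for \'etaleness, and weakens it in the criterion for smoothness. The arguments there are adaptations of those in \cite{P}.

\section{Preliminaries on homology and completion}\label{sec1}

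Rings are commutative and, except for the test rings in lifting properties, noetherian. A module is called \emph{finite} if it is finitely generated. We write $\h_i=\h^{-i}$, and $\Dc$ denotes the category of bounded above complexes with finite (or coherent) cohomology.

\begin{parraf}\label{conv}
Let $\sfn$ be the category of locally noetherian formal schemes. For $\FX\in\sfn$, let $X_0$ be the reduced scheme given by the largest ideal of definition. If $\FX=\spf(B)$ and $M$ is a finite $B$-module, $M^\tr$ is the associated coherent sheaf. A morphism $\FX\to\FY$ is \emph{formally smooth} (resp.\ \emph{formally \'etale}) if $\Hom_\FY(Z,\FX)\to\Hom_\FY(T,\FX)$ is surjective (resp.\ bijective) for every square zero thickening $T\inc Z$ of affine $\FY$-schemes. No finiteness is assumed.

A ring $A$ is \emph{quasi-excellent} if the maps from $A$ to the completions of its local rings are regular, and every domain of finite type over $A$ becomes regular after inverting a nonzero element. The second condition is equivalent to the usual openness of regular loci \cite[Tag 07PC]{St}. We call $\FX$ quasi-excellent if $X_0$ is. By a theorem of Gabber \cite{KS}, a $J$-adically complete ring $B$ is quasi-excellent as soon as $B/J$ is. Hence, if $\spf(B)$ is open in a quasi-excellent formal scheme, $B$ is quasi-excellent. The maps $B\to B_{\{g\}}$ to its completed localizations are then regular \cite[Tag 0AH2]{St}.
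\end{parraf}

\begin{parraf}\label{critical}
Let $K\in\D^-(B)$ and put $T_i(M)=\h_i(K\lt_BM)$. For a prime $\fq\subset B$ and $t\notin\fq$ there is an exact sequence
\begin{equation}\label{les}
T_{i+1}(B/(\fq,t))\to T_i(B/\fq)\xto{\ t\ }T_i(B/\fq)\to T_i(B/(\fq,t)).
\end{equation}
Consider a property of finite modules $M$ that is stable under extensions, such as ``$T_i(M)=0$'' or ``$T_i(M)$ is finite''. If it fails for some $M$, there is a prime $\fq$ maximal among those for which it fails for $B/\fq$. We call $\fq$ a \emph{critical prime}. The property then holds for $B/(\fq,t)$ whenever $t\notin\fq$.
\end{parraf}

\begin{lem}\label{devissage}
With this notation:
\begin{enumerate}
\item If $T_i(k(\fq))=0$ for all primes $\fq$ and all $i\ge a$, then $T_i=0$ for $i\ge a$.
\item If $B$ is local with residue field $l$, $T_i(l)=0$ and $T_i(M)$ is finite for all finite $M$, then $T_i=0$.
\item Suppose that $T_i(M)_\fp$ is finite over $B_\fp$ for all finite $M$ and all primes $\fp$, and that for each prime $\fq$ there is $t\notin\fq$ with $T_i(B/\fq)_t$ finite over $B_t$. Then $T_i(M)$ is finite for all finite $M$.
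\end{enumerate}
\end{lem}

\begin{proof}
As $T_i$ commutes with filtered colimits, it suffices in each case to exclude a critical prime $\fq$ for the conclusion. Put $N=T_i(B/\fq)$ and use (\ref{les}). In (1), every $t\notin\fq$ acts injectively on $N$, so $N\subset T_i(k(\fq))=0$. In (2), $N=tN$ for some $t$ in the maximal ideal, so $N=0$. In (3), $N_t$ and $N/tN$ are finite. Choose a finite submodule $N'\subset N$ with $N'_t=N_t$ and $N'+tN=N$. Then $N/N'$ vanishes at the primes not containing $t$, and it vanishes at the other primes by Nakayama's lemma.
\end{proof}

\begin{parraf}\label{AQ}
Put $\h_i(A,B,M)=\h_i(L_{B/A}\lt_BM)$. We use freely the Jacobi--Zariski sequence, flat base change, and compatibility with localization and filtered colimits \cite{An1}, \cite{Il}. We also need the following facts.
\begin{enumerate}
\item If $A\to B$ is of finite type, $L_{B/A}\in\Dc(B)$. If $B=A/\fb$, then $\h_1(A,B,M)=\fb/\fb^2\otimes_BM$.
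\item The map $A\to B$ is regular if and only if $\h_1(A,B,-)=0$. In that case $L_{B/A}\simeq\Omega^1_{B/A}$ is a flat module \cite[Suppl\'ement, Th\'eor\`eme 30]{An1}.
\item If $A$ and $B$ are regular rings, then $\h_i(A,B,-)=0$ for $i\ge2$. Indeed, this holds for field extensions and for the map from a regular local ring to its residue field. The Jacobi--Zariski sequence then gives $\h_i(A,B,k(\fq))=0$ for $i\ge2$, and Lemma \ref{devissage}(1) applies.
\item Let $A\to B$ be a local homomorphism which is formally smooth for the topology of the maximal ideal, and let $l$ be the residue field of $B$. Then $\h_1(A,B,l)=0$ \cite[XVI.17]{An1}, and the map is flat with regular closed fibre \cite[\textbf{0}.19.6.5, \textbf{0}.19.7.1]{EGA4}. By base change and (3), $\h_i(A,B,l)=0$ for all $i\ge1$.
\item A local homomorphism $A\to B$ with $B$ complete has a \emph{Cohen factorization} $A\to Q\to B$: the ring $Q$ is complete local, $A\to Q$ is flat and local with regular closed fibre, and $Q\to B$ is onto \cite[Theorem 1.1]{AFH}. If $A$ is regular, so is $Q$.
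\end{enumerate}
\end{parraf}

\begin{lem}\label{modfin}
Let $A\to B$ and $A'\to B'$ be the rows of a commutative square in which $A\to A'$ and $B\to B'$ are of finite type. For a finite $B'$-module $M$, the map $\h_i(A,B,M)\to\h_i(A',B',M)$ has finite kernel and cokernel.
\end{lem}

\begin{proof}
Factor it through $\h_i(A,B',M)$. The modules $\h_j(B,B',M)$ and $\h_j(A,A',M)$ in the two Jacobi--Zariski sequences are finite over $B'$ by \ref{AQ}(1).
\end{proof}

\begin{parraf}\label{imperf}
The \emph{imperfection module} of a field extension $l/k$ is
\[
\Upsilon_{l/k}=\h_1(k,l,l)=\Ker(\Omega^1_{k/\mathbb Z}\otimes_kl\to\Omega^1_{l/\mathbb Z}).
\]
It vanishes for separable extensions. It is finite-dimensional if $l/k$ is finitely generated, or if $k$ has characteristic $p$ and $[k:k^p]<\infty$. We say that a ring homomorphism, or a morphism in $\sfn$, has \emph{finite imperfection} if all its residue extensions have finite-dimensional imperfection modules. If $\fq\subset B$ lies over $\fp\subset A$, Lemma \ref{modfin} applied to the local rings shows that $\Upsilon_{k(\fq)/k(\fp)}$ is finite-dimensional if and only if $\h_1(A,B,k(\fq))$ is.
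\end{parraf}

\begin{parraf}\label{completion}
Let $B$ be a $J$-adic ring; adic rings are always complete. Write $\widehat K$ for the derived $J$-adic completion of $K\in\D^-(B)$. We recall from \cite[Tags 091N, 0BKH]{St} the following properties.

Completion preserves $\D^{\le0}(B)$, and $K\lt M\simeq\widehat K\lt M$ if $M$ is killed by a power of $J$. A complex is derived complete if and only if its homology modules are. Derived complete modules include the finite ones and are closed under kernels and cokernels. A derived complete module $N$ is finite (resp.\ zero) if $N/JN$ is, and a derived complete complex $K$ is zero if $K\lt B/J$ is. Resolving a finite module $M$ by finite free modules, one sees that $\widehat K\lt M$ is derived complete.

We say that a $B$-module $N$ is \emph{$J$-reduced} if, for each $t\in J$, it has no submodule $N'\ne0$ with $tN'=N'$. Equivalently, $\Hom_B(B_t,N)=0$ for all $t\in J$. This class contains the finite modules and is closed under submodules, products and extensions. It is also closed under quotients by finite submodules $F$, because $\ext^1_B(B_t,F)=0$. Thus, for a map with finite kernel and cokernel, the source is $J$-reduced if and only if the target is.
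\end{parraf}

\begin{lem}\label{compare}
Let $B$ be $J$-adic and $K\in\D^-(B)$.
\begin{enumerate}
\item If $\h_i(K\lt M)$ is finite for all finite $B/J$-modules $M$, then $\h_i(\widehat K\lt M)$ is finite for all finite $B$-modules $M$.
\item Suppose that, for all finite $M$, the module $\h_i(K\lt M)$ is finite for $i\ge2$ and $J$-reduced for $i=1$. Then, for all finite $M$, the map $\h_i(K\lt M)\to\h_i(\widehat K\lt M)$ is bijective for $i\ge2$ and injective for $i=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A critical prime $\fq$ cannot contain $J$. Choose $t\in J\setminus\fq$. The module $N=\h_i(\widehat K\lt B/\fq)$ is derived complete, and $N/tN$ is finite by (\ref{les}). So $N$ is finite, a contradiction.

(2) Let $C$ be the cone of $K\to\widehat K$ and fix $i\ge2$. We must prove that $\h_i(C\lt M)=0$ for all finite $M$. Again a critical prime $\fq$ does not contain $J$, and $N=\h_i(C\lt B/\fq)$ satisfies $tN=N$ for $t\in J\setminus\fq$. The image of $N$ in the $J$-reduced module $\h_{i-1}(K\lt B/\fq)$ is therefore zero. Hence $N$ is the cokernel of
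\[
\h_i(K\lt B/\fq)\to\h_i(\widehat K\lt B/\fq).
\]
Both modules are derived complete, the first because it is finite. So $N$ is derived complete, and $tN=N$ gives $N=0$.
\end{proof}

\section{The affine case}\label{sec2}

In this section $A\to B$ is a continuous map of adic rings, $I$ and $J$ are ideals of definition with $IB\subset J$, and $A_0=A/I$, $B_0=B/J$. The complete cotangent complex $\WL_{B/A}$ is the derived $J$-adic completion of $L_{B/A}$. The discrete case $I=0$, $J=0$ is allowed.

\begin{lem}\label{fsmooth}
If a $P$-algebra $R$ is formally smooth for the topology of an ideal $\fa\subset R$, then $\h_i(P,R,M)=0$ for all $i\ge1$ and all $R/\fa$-modules $M$. If it is formally \'etale for this topology, then $L_{R/P}\lt_RR/\fa\simeq0$.
\end{lem}

\begin{proof}
At a prime $\fq\supset\fa$ the induced local homomorphism is formally smooth for the topology of the maximal ideal. The first assertion follows from \ref{AQ}(4) and Lemma \ref{devissage}(1), applied over $R/\fa$. In the \'etale case every $P$-derivation of $R$ into an $R/\fa$-module vanishes, so $\Omega^1_{R/P}\otimes_RR/\fa=0$ as well.
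\end{proof}

\begin{propo}\label{hull}
Let $S$ be a $P$-algebra such that $\Omega^1_{S/P}=0$ and $\h_1(P,S,S)$ is finite. There is a noetherian $\fa$-adic $P$-algebra $R$, formally \'etale over $P$ for the $\fa$-adic topology, with $R/\fa=S$.
\end{propo}

\begin{proof}
Let $S'$ be any $P$-algebra with $\Omega^1_{S'/P}=0$, noetherian or not, and put $H=\h_1(P,S',S')$. For every $S'$-module $N$ we have $\ext^1_{S'}(L_{S'/P},N)=\Hom_{S'}(H,N)$. The identity of $H$ thus defines a square zero extension $S''\to S'$ with kernel $H$, from which all others are obtained by push-out (cf.\ \cite[Tag 04EB]{St}). Consequently, if $C$ is a $P$-algebra and $\fc\subset C$ has square zero, every $P$-algebra map $S'\to C/\fc$ lifts to $S''\to C$. In the exact sequence
\[
\h_1(P,S',S')\to H\to\Omega^1_{S''/P}\otimes S'\to0
\]
the first map is bijective. As $H$ is nilpotent, $\Omega^1_{S''/P}=0$.

Iterating from $S_0=S$, we get surjections $\cdots\to S_2\to S_1\to S_0$ with $\Omega^1_{S_n/P}=0$. The ideal $\fa_n=\Ker(S_n\to S)$ satisfies $\fa_n^{2^n}=0$. Moreover, if $\fc^{2^n}=0$, every $P$-algebra map $S\to C/\fc$ lifts to $S_n\to C$.

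For $m\ge n$ consider the surjection $\pi\colon S_m/\fa_m^{2^n}\to S_n$. The lifting property gives a map $\sigma$ in the opposite direction that induces the identity of $S$. Now $\sigma\pi$ and the identity agree modulo a nilpotent ideal, and their source has no differentials over $P$. So they are equal, and $\pi$ is an isomorphism.

In particular $\fa_m/\fa_m^2=\h_1(P,S,S)$ is finite for $m\ge1$. By \cite[\textbf{0}.7.2.7, \textbf{0}.7.2.8]{EGA1}, the ring $R=\varprojlim S_n$ is noetherian and adic for $\fa=\Ker(R\to S)$, with $R/\fa^{2^n}=S_n$. If $\fc^2=0$, a continuous $P$-algebra map from $R$ to the discrete ring $C/\fc$ factors through some $S_n$, and so lifts to $S_{n+1}\to C$. The lifting is unique because $\Omega^1_{S_m/P}=0$ for all $m$.
\end{proof}

\begin{thm}\label{affine}
The following conditions are equivalent:
\begin{enumerate}
\item $\WL_{B/A}\in\Dc(B)$.
\item $\h_0(\WL_{B/A})$ and $\h_1(\WL_{B/A})$ are finite.
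\item $\Omega^1_{B_0/A_0}$ and $\h_1(L_{B_0/A_0})$ are finite.
\item There is a factorization $A\to P=A[T_1,\dots,T_r]\to R\to B$, where $R$ is a noetherian $\fa$-adic ring, formally \'etale over $P$ for the $\fa$-adic topology, $A\to R$ is continuous, and $R\to B$ is a surjection such that $\fa B$ is an ideal of definition.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). The modules $\h_i(A,B,B_0)=\h_i(\WL_{B/A}\lt B_0)$, for $i=0,1$, depend only on $\tau^{\ge-1}\WL_{B/A}$. So (2) implies that they are finite, and (3) follows from Lemma \ref{modfin}.

Assume (3). Choose $b_1,\dots,b_r\in B$ that include generators of $J$ and whose differentials generate $\Omega^1_{B_0/A_0}$. Define $P\to B$ by $T_j\mapsto b_j$. Then $\Omega^1_{B_0/P}=0$. By Lemma \ref{modfin}, $\h_1(A,B_0,B_0)$ is finite, and hence so is $\h_1(P,B_0,B_0)$. Let $R$ be given by Proposition \ref{hull} for $S=B_0$. Note that $IR\subset\fa$. The map $R\to B_0$ lifts successively to the rings $B/J^n$, which gives a $P$-algebra map $R\to B$ with $\fa B\subset J$. If $b_j\in J$, the image of $T_j$ in $R$ lies in $\fa$. Thus $\fa B=J$. Since $R/\fa=B/J$ and both rings are complete, $R\to B$ is onto. This proves (4).

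Assume (4). By Lemma \ref{fsmooth} the derived completion of $L_{R/P}\lt_RB$ is zero. The completion of $L_{B/P}$ is therefore that of $L_{B/R}$, and $L_{B/R}$ is already complete because it lies in $\Dc(B)$. Completing the triangle of $A\to P\to B$ we get a distinguished triangle
\[
B^r\to\WL_{B/A}\to L_{B/R}\xto{+},
\]
whence (1).
\end{proof}

\section{The quasi-excellent affine case}\label{sec3}

\begin{propo}\label{local}
Let $(A,\mathfrak m,k)\to(B,\fn,l)$ be a local homomorphism of complete local rings and $M$ a finite $B$-module. Then:
\begin{enumerate}
\item $\h_i(A,B,M)$ is finite for $i\ge2$.
\item $\h_1(A,B,M)$ is $\fn$-reduced.
\item If $\Upsilon_{l/k}$ is finite-dimensional, $\h_1(A,B,M)$ is finite.
\end{enumerate}
\end{propo}

\begin{proof}
By \ref{completion} and the long exact homology sequence, the conjunction of (1) and (2) is stable under extensions in $M$. So we may take $M=\bar B=B/\fq$ with $\fq$ prime. Let $\bar A$ be the image of $A$ in $\bar B$. By Cohen's theorem \cite[Theorem 29.4]{M}, $\bar A$ is finite over a complete regular local subring $P$, and $P=k[[x_1,\dots,x_d]]$ if $\bar A$ has characteristic $p>0$. Take a Cohen factorization $P\to Q\to\bar B$. By Lemma \ref{modfin} the maps
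\[
\h_i(A,B,\bar B)\longrightarrow\h_i(\bar A,\bar B,\bar B)\longleftarrow\h_i(P,Q,\bar B)
\]
have finite kernels and cokernels. The rings $P$ and $Q$ are regular, so $\h_i(P,Q,-)=0$ for $i\ge2$. This proves (1). It also shows, by (\ref{les}), that $N=\h_1(P,Q,\bar B)$ is a torsion-free $\bar B$-module. For (2) it remains to see that $N$ is $\fn$-reduced. Let $E\subset F$ be the fraction fields of $P\subset\bar B$.

If $F$ has characteristic zero, the outer terms of the exact sequence
\[
\h_2(Q,F,F)\to\h_1(P,Q,F)\to\h_1(P,F,F)=\Upsilon_{F/E}
\]
vanish. Thus $N\otimes F=0$, and $N=0$.

If $F$ has characteristic $p$, the maps $\Fp\to P$ and $\Fp\to Q$ are regular. By \ref{AQ}(2) we have injections
\[
N\inc\Omega^1_{P/\Fp}\otimes_P\bar B\inc\Omega^1_{E/\Fp}\otimes_EF.
\]
Let $k_\alpha$ run through the fields with $k^p\subset k_\alpha\subset k$ and $[k:k_\alpha]<\infty$. Put $P_\alpha=k_\alpha[[x_1^p,\dots,x_d^p]]$, with fraction field $E_\alpha$. By a lemma of Nagata \cite[Tag 07P0]{St}, the kernels of the maps $\Omega^1_{E/\Fp}\to\Omega^1_{E/E_\alpha}$ have zero intersection. Choosing a basis of $F$ over $E$, we see that this persists after tensoring with $F$. Hence $N$ embeds in $\prod_\alpha(\Omega^1_{P/P_\alpha}\otimes_P\bar B)$. Each factor is finite, since $P$ is finite over $P_\alpha$. So $N$ is $\fn$-reduced.

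For (3), $\h_1(A,B,l)$ is finite by \ref{imperf}. Apply Lemma \ref{compare} with $J=\fn$ and $K=L_{B/A}$. Its first part shows that $\h_1(\widehat K\lt M)$ is finite, and its second part embeds $\h_1(A,B,M)$ in this module.
\end{proof}

To pass from local rings to general rings we need a generic statement.

\begin{lem}\label{generic}
Let $A\subset B$ be domains of characteristic $p>0$ with fraction fields $E\subset F$. Suppose that $A$ is quasi-excellent and $\Upsilon_{F/E}$ is finite-dimensional. After inverting a nonzero element of $B$, the map
\[
\varphi\colon\Omega^1_{A/\Fp}\otimes_AB\to\Omega^1_{B/\Fp}
\]
has finite kernel and flat image.
\end{lem}

\begin{proof}
Choose $a_1,\dots,a_r\in A$ whose differentials are linearly independent in $\Omega^1_{E/\Fp}$ and whose $F$-span contains $\Upsilon_{F/E}$. The $a_j$ are $p$-independent in $E$, so the finite free $A$-algebra
\[
A'=A[T_1,\dots,T_r]/(T_1^p-a_1,\dots,T_r^p-a_r)
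\]
is a domain. Inverting a nonzero element of $A$, we may assume that $A$ and $A'$ are regular. Then $\h_1(\Fp,A',-)=0$. The Jacobi--Zariski sequence of $\Fp\to A[T_1,\dots,T_r]\to A'$ shows that
\[
(da_1,\dots,da_r)\colon A^r\to\Omega^1_{A/\Fp}
\]
is injective after tensoring with any $A'$-module. By faithful flatness the same holds for any $A$-module. Since $\Omega^1_{A/\Fp}$ is flat, the cokernel $W$ of this map is flat, and
\[
0\to B^r\to\Omega^1_{A/\Fp}\otimes_AB\to W\otimes_AB\to0
\]
is exact. By the choice of the $a_j$, the image of $\Ker\varphi$ in the flat module $W\otimes_AB$ is torsion, hence zero. So $\Ker\varphi\subset B^r$ is finite. After inverting a nonzero element of $B$, the module $B^r/\Ker\varphi$ is free. The image of $\varphi$ is an extension of $W\otimes_AB$ by this module, so it is flat.
\end{proof}

\begin{thm}\label{higher}
Let $A\to B$ be any homomorphism of quasi-excellent rings and $M$ a finite $B$-module.
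\begin{enumerate}
\item $\h_i(A,B,M)$ is finite for $i\ge2$.
\item If $A\to B$ has finite imperfection, $\h_1(A,B,M)$ is finite.
\item If $B$ is $J$-adic and $\WL_{B/A}$ is the derived $J$-adic completion of $L_{B/A}$, the map $\h_i(A,B,M)\to\h_i(\WL_{B/A}\lt M)$ is bijective for $i\ge2$ and injective for $i=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\fq\subset B$ be a prime over $\fp\subset A$, let $A^*\to B^*$ be the completion of $A_\fp\to B_\fq$, and put $M^*=M\otimes_BB^*$. The maps $B\to B^*$ and $A\to A^*$ are regular. For $i\ge1$ we therefore have injections
\begin{equation}\label{inject}
\h_i(A,B,M)\otimes_BB^*\inc\h_i(A,B^*,M^*)\inc\h_i(A^*,B^*,M^*).
\end{equation}
By Proposition \ref{local} and faithfully flat descent, $\h_i(A,B,M)_\fq$ is finite over $B_\fq$ in the situations (1) and (2).

We check the other hypothesis of Lemma \ref{devissage}(3). By Lemma \ref{modfin} we may replace $A\to B$ by the inclusion of domains $A/\fp\subset B/\fq$. We must then show that $\h_i(A,B,B)$ becomes finite after inverting a nonzero element. We may assume that $A$ and $B$ are regular. By \ref{AQ}(3), $\h_i(A,B,B)$ is zero for $i\ge2$ and torsion-free for $i=1$. In characteristic zero $\h_1(A,B,B)$ vanishes generically, so it is zero. In characteristic $p$ it is the kernel of the map $\varphi$ of Lemma \ref{generic}, because $\h_1(\Fp,B,B)=0$, and that lemma applies in case (2). This proves (1) and (2).

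For (3), let $t\in J$ and let $N\subset\h_1(A,B,M)$ be a submodule with $tN=N$. Every maximal ideal $\fq$ of $B$ contains $t$. By (\ref{inject}) and Proposition \ref{local}(2), $N\otimes_BB^*=0$ for each such $\fq$, so $N=0$. Thus $\h_1(A,B,M)$ is $J$-reduced, and Lemma \ref{compare}(2) concludes.
\end{proof}

In the next theorem nothing is assumed about the formal fibres or the singular loci of $B$.

\begin{thm}\label{kunz}
Let $A$ be quasi-excellent and let $B$ be a noetherian $A$-algebra. If $\Omega^1_{B/A}$ is finite and $A\to B$ has finite imperfection, then $B$ is quasi-excellent and $L_{B/A}\in\Dc(B)$.
\end{thm}

\begin{proof}
By Theorem \ref{higher} it is enough to prove that $B$ is quasi-excellent.

\emph{Formal fibres.} Let $A^*\to B^*$ be as in the previous proof, and let $l$ be the residue field of $B^*$. For a finite $B^*$-module $M$ consider the exact sequence
\[
\h_1(A,B^*,M)\to\h_1(B,B^*,M)\to\Omega^1_{B/A}\otimes_BM.
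\]
As $A\to A^*$ is regular, the first term embeds in $\h_1(A^*,B^*,M)$, which is finite by Proposition \ref{local}(3). So the middle term is finite. By flat base change $L_{B^*/B}\lt l\simeq0$. Lemma \ref{devissage}(2) gives $\h_1(B,B^*,-)=0$, that is, $B\to B^*$ is regular.

\emph{Regular loci.} The hypotheses pass from $B$ to any $B$-algebra of finite type; for the imperfection, use the Jacobi--Zariski sequence of the residue fields. So we may assume that $B$ is a domain, and we must show that it is generically regular. Replace $A$ by its image in $B$. After inverting nonzero elements, $A$ is regular and $\Omega^1_{B/A}$ is free.

Put $P=A$ if $B$ has characteristic zero, and $P=\Fp$ if it has characteristic $p$. We may assume that $\Omega^1_{B/P}$ is flat: in the second case it is an extension of $\Omega^1_{B/A}$ by the image of $\varphi$, and Lemma \ref{generic} applies. Put $H=\h_1(P,B,B)$. This is a torsion module, because the extension of fraction fields of $P\subset B$ is separable. By flatness of $\Omega^1_{B/P}$,
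\[
\h_1(P,B,M)=H\otimes_BM\qquad\text{for every $B$-module $M$.}
\]

We claim that $B$ is now regular. Let $B^*$ be the completion of a local ring of $B$, with residue field $l$. By \ref{AQ}(5), $B^*=Q/\fb$ for a regular local $P$-algebra $Q$. Dividing $Q$ by part of a regular system of parameters, we may assume $\fb\subset\mathfrak m_Q^2$. Consider the natural map
\[
u\colon H\otimes_BB^*=\h_1(P,B,B^*)\to\h_1(Q,B^*,B^*)=\fb/\fb^2.
\]
Since $H\otimes_Bl=\h_1(P,B,l)=\h_1(P,B^*,l)$, the map $u\otimes l$ is the first arrow of the exact sequence
\[
\h_1(P,B^*,l)\to\fb/\fb^2\otimes l\xto{\ d\ }\Omega^1_{Q/P}\otimes_Ql.
\]
Here $d=0$ because $\fb\subset\mathfrak m_Q^2$. By Nakayama's lemma $u$ is onto. A prime $\mathfrak P\subset Q$ minimal over $\fb$ gives a minimal prime of $B^*$, which lies over the zero ideal of $B$ by flatness. As $H$ is torsion, $(\fb/\fb^2)_{\mathfrak P}=0$. Then $\fb_{\mathfrak P}=0$, and $\fb=0$ because $Q$ is a domain. So $B^*=Q$ is regular, which proves the claim.
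\end{proof}

\section{Coherence of the complete cotangent complex}\label{sec4}

For $\FX\in\sfn$, let $\RGA_\FX$ be the derived torsion functor and $\RLA_\FX=\rshom(\RGA_\FX\CO_\FX,-)$ its right adjoint \cite{AJL}. Following \cite[Definition 3.4]{P}, we put $\WCL_{\FX/\FY}=\RLA_\FX(\CL_{\FX/\FY})$ for any $f\colon\FX\to\FY$ in $\sfn$. Its formation commutes with restriction to open subsets of $\FX$ and $\FY$ \cite[Proposition 3.7]{P}.

\begin{parraf}\label{koszul}
Let $\FX=\spf(B)$, let $t_1,\dots,t_s$ generate an ideal of definition $J$, and let $K_n$ be the Koszul complex on $t_1^n,\dots,t_s^n$. The pro-objects $\{K_n\}$ and $\{B/J^n\}$ are isomorphic, and $\CO_\FX$ is flat over $B$. Hence $\RGA_\FX\CO_\FX$ is the colimit of the duals of the complexes $K_n\otimes_B\CO_\FX$, and
\[
\RLA_\FX\CE\simeq\R\varprojlim_n(\CE\otimes_BK_n)
\]
is the derived completion of \cite[Tag 0995]{St}. In particular $\CE\to\RLA_\FX\CE$ becomes an isomorphism after tensoring with $K_n$.
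\end{parraf}

\begin{propo}\label{sections}
Let $f\colon\FX=\spf(B)\to\FY=\spf(A)$ be any morphism in $\sfn$.
\begin{enumerate}
\item If $N$ is a bounded complex of $B$-modules whose homology is killed by a power of $J$, the maps
\[
L_{B/A}\otimes_B\CO_\FX\to\CL_{\FX/\FY}\to\WCL_{\FX/\FY}
\]
become isomorphisms after applying $-\lt_BN$.
\item There is a canonical isomorphism $\R\Gamma(\FX,\WCL_{\FX/\FY})\simeq\WL_{B/A}$. Hence $\CH^{-i}(\WCL_{\FX/\FY})$ is the sheaf associated to $\spf(B_{\{g\}})\mapsto\h_i(\WL_{B_{\{g\}}/A})$, and it vanishes for $i<0$.
\item If $\WL_{B/A}\in\Dc(B)$, then $\CH^{-i}(\WCL_{\FX/\FY})\simeq\h_i(\WL_{B/A})^\tr$ for all $i$, and $\CH^0(\WCL_{\FX/\FY})\simeq\om^1_{\FX/\FY}$.
\end{enumerate}
\end{propo}

\begin{proof}
(1) By d\'evissage we may assume that $N$ is a $B/J$-module. It is then a direct summand of $K_1\otimes N$, which settles the second map. For the first we look at the stalk at a point $x$, with $y=f(x)$. The ring $\CO_x$ is flat over $B$ and $\CO_x/J\CO_x$ is a localization of $B/J$, so $L_{\CO_x/B}\lt\CO_x/J\CO_x\simeq0$. Likewise $L_{\CO_y/A}\lt\CO_y/I\CO_y\simeq0$, where $I$ is an ideal of definition of $A$ with $IB\subset J$. The transitivity triangles now show that both maps
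\[
L_{B/A}\otimes_B\CO_x\to L_{\CO_x/A}\to L_{\CO_x/\CO_y}=(\CL_{\FX/\FY})_x
\]
become isomorphisms after tensoring with $N$.

(2) The complex $(L_{B/A}\otimes K_n)^\sim$ on $\spec(B)$ has cohomology killed by a power of $J$. By (1), its restriction to the closed subset $V(J)$ is isomorphic to $\CL_{\FX/\FY}\otimes_BK_n$. Therefore $\R\Gamma(\FX,\CL_{\FX/\FY}\otimes_BK_n)\simeq L_{B/A}\otimes K_n$. Since $\R\Gamma$ commutes with $\R\varprojlim$, the canonical map $L_{B/A}\to\R\Gamma(\FX,\WCL_{\FX/\FY})$ identifies its target with the derived completion of its source. This map is compatible with restriction to the open sets $\spf(B_{\{g\}})$.

(3) Put $B'=B_{\{g\}}$. The map $\WL_{B/A}\otimes_BB'\to\WL_{B'/A}$ has derived complete source and target, and it is an isomorphism after applying $-\lt B'/JB'$. So it is an isomorphism, and the first assertion follows from (2). The finite module $H=\h_0(\WL_{B/A})$ satisfies $H/J^nH=\Omega^1_{B/A}/J^n\Omega^1_{B/A}$ for all $n$. Hence $H=\om^1_{B/A}$.
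\end{proof}

\begin{thm}\label{mainA}
For any morphism $f\colon\FX\to\FY$ in $\sfn$ the following conditions are equivalent:
\begin{enumerate}
\item $\WCL_{\FX/\FY}\in\Dc(\FX)$.
\item $\CH^0(\WCL_{\FX/\FY})$ and $\CH^{-1}(\WCL_{\FX/\FY})$ are coherent.
\item $\Omega^1_{X_0/Y_0}$ and $\CH^{-1}(\CL_{X_0/Y_0})$ are coherent.
\item Every point of $\FX$ has an open neighbourhood $\FU$ on which $f$ factors in $\sfn$ as $\FU\inc\FZ\to\mathbb A^r_\FY\to\FY$, with $\FU\inc\FZ$ a closed immersion and $\FZ\to\mathbb A^r_\FY$ formally \'etale.
\end{enumerate}
When they hold, $\CH^0(\WCL_{\FX/\FY})\simeq\om^1_{\FX/\FY}$. Moreover, for each affine open $\spf(B)$ mapping into an affine open $\spf(A)$, we have $\WL_{B/A}\in\Dc(B)$, and $\CH^{-i}(\WCL_{\FX/\FY})$ restricts to $\h_i(\WL_{B/A})^\tr$.
\end{thm}

\begin{proof}
All the conditions are local, so let $\FX=\spf(B)$ and $\FY=\spf(A)$, with $I$ and $J$ the largest ideals of definition. The implication (1)$\Rightarrow$(2) is trivial.

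Assume (2). The cohomology of $\WCL_{\FX/\FY}\lt_BB_0$ in degrees $0$ and $-1$ depends only on $\tau^{\ge-1}\WCL_{\FX/\FY}$, so it is coherent. By Proposition \ref{sections}(1), it consists of the quasi-coherent sheaves on $X_0$ associated to $\h_0(A,B,B_0)$ and $\h_1(A,B,B_0)$. These modules are thus finite, and Lemma \ref{modfin} gives (3).

Theorem \ref{affine} shows that (3) implies (4), with $\FZ=\spf(R)$. If (4) holds, we may shrink $\FZ$ and $\FU$ so that they are affine. Then Theorem \ref{affine} and Proposition \ref{sections}(3) give (1). The last assertions follow from (3) and the same two results.
\end{proof}

\begin{rem}
Pseudo finite type morphisms satisfy (3), so the theorem contains \cite[Proposition 3.10]{P}.
\end{rem}

\begin{thm}\label{mainB}
Let $f\colon\FX\to\FY$ be any morphism in $\sfn$, with $\FY$ quasi-excellent. Then $\WCL_{\FX/\FY}\in\Dc(\FX)$ if and only if $\om^1_{\FX/\FY}$ is coherent and $f$ has finite imperfection. In that case $\FX$ is quasi-excellent.
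\end{thm}

\begin{proof}
We may assume that $\FX=\spf(B)$ and $\FY=\spf(A)$. If $\WCL_{\FX/\FY}\in\Dc(\FX)$, Theorem \ref{mainA} shows that $\om^1_{\FX/\FY}$ is coherent and that $\h_1(A,B,k(x))=\h_1(\WL_{B/A}\lt k(x))$ is finite-dimensional for all $x\in\FX$. By \ref{imperf}, $f$ has finite imperfection.

Conversely, $\Omega^1_{X_0/Y_0}$ is a quasi-coherent quotient of $\om^1_{\FX/\FY}$, so it is coherent. Theorem \ref{kunz} applies to $A_0\to B_0$. It shows that $X_0$ is quasi-excellent and that condition (3) of Theorem \ref{mainA} holds.
\end{proof}

\begin{cor}\label{bases}
For a quasi-excellent $\FY\in\sfn$ the following are equivalent:
\begin{enumerate}
\item $\WCL_{\FX/\FY}\in\Dc(\FX)$ for every $\FX\to\FY$ in $\sfn$ with $\om^1_{\FX/\FY}$ coherent.
\item $[k(y):k(y)^p]<\infty$ for every $y\in\FY$ of residue characteristic $p>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Under (2), every morphism to $\FY$ has finite imperfection. If (2) fails at $y$, let $l$ be the perfect closure of $k(y)$ and $\FX=\spec(l)$. Then $\om^1_{\FX/\FY}=0$, but $\Upsilon_{l/k(y)}=\Omega^1_{k(y)/\Fp}\otimes l$ has infinite dimension. In both cases apply Theorem \ref{mainB}.
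\end{proof}

\begin{cor}\label{gabber}
Let $A$ be an excellent regular ring whose residue fields of positive characteristic are $F$-finite, for instance $\mathbb Z$, $\mathbb Z_p$ or a field of characteristic zero. Every noetherian $A$-algebra $B$ with $\Omega^1_{B/A}$ finite is excellent and is a quotient of a regular ring.
\end{cor}

\begin{proof}
By Theorem \ref{kunz}, $B$ is quasi-excellent and $L_{B/A}\in\Dc(B)$. Take $A\to P\to R\to B$ as in Theorem \ref{affine}, for the discrete topologies on $A$ and $B$. Every maximal ideal of $R$ contains $\fa$. By \ref{AQ}(4), the local ring of $R$ at such an ideal is flat, with regular closed fibre, over a local ring of the regular ring $P$. So $R$ is regular. In particular $B$ is universally catenary.
\end{proof}

\begin{thm}\label{mainC}
Let $f\colon\FX\to\FY$ be any morphism between quasi-excellent formal schemes. For every $i\ge2$ the map
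\[
\CH^{-i}(\CL_{\FX/\FY})\longrightarrow\CH^{-i}(\WCL_{\FX/\FY})
\]
is an isomorphism of coherent $\CO_\FX$-modules. If $\FX=\spf(B)$ and $\FY=\spf(A)$, both sheaves are isomorphic to $\h_i(L_{B/A})^\tr$.
\end{thm}

\begin{proof}
We may assume that $\FX$ and $\FY$ are affine. Put $B'=B_{\{g\}}$. By \ref{conv}, the rings $A$, $B$ and $B'$ are quasi-excellent and $B\to B'$ is regular. By \ref{AQ}(2) and Theorem \ref{higher}, the module $\h_i(L_{B/A})$ is finite and
\[
\h_i(L_{B/A})\otimes_BB'\xto{\ \sim\ }\h_i(L_{B'/A})\xto{\ \sim\ }\h_i(\WL_{B'/A}).
\]
By Proposition \ref{sections}(2), the composition
\[
\h_i(L_{B/A})^\tr\to\CH^{-i}(\CL_{\FX/\FY})\to\CH^{-i}(\WCL_{\FX/\FY})
\]
is an isomorphism. For $x\in\FX$ and $y=f(x)$, the maps $B\to\CO_x$ and $A\to\CO_y$ are filtered colimits of regular maps, so their Andr\'e--Quillen homology vanishes in positive degrees. As $i\ge2$, we get
\[
\h_i(A,B,\CO_x)\simeq\h_i(A,\CO_x,\CO_x)\simeq\h_i(\CO_y,\CO_x,\CO_x).
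\]
So the first map of the composition is an isomorphism, and therefore so is the second.
\end{proof}

We close the section with four examples that mark the limits of these theorems. For ordinary schemes one has $\WCL=\CL$.

\begin{parraf}\label{ex1}
\emph{Both degrees are needed in Theorem \ref{mainA}.} For $\mathbb Q\to\mathbb C$, the module $\h_1$ vanishes and $\h_0$ is not finite. For the perfect closure of a field $k$ with $[k:k^p]=\infty$, the module $\h_0$ vanishes and $\h_1$ is not finite (cf.\ \cite{Io}). The same examples show that Theorem \ref{mainC} extends neither to $i=0$ nor to $i=1$.
\end{parraf}

\begin{parraf}\label{ex2}
\emph{Coherence in degree $-1$ fails also in characteristic zero.} By Theorem \ref{higher}(2) this cannot happen for ordinary quasi-excellent $\mathbb Q$-schemes. It does happen for formal schemes.

Let $y=e^x\in\mathbb Q[[x]]$, $E=\mathbb Q(x,y)$ and $V=E\cap\mathbb Q[[x]]$. The ring $V$ is a discrete valuation ring with $V/xV=\mathbb Q$, and it is excellent because it has characteristic zero. By flat base change $x$ acts invertibly on $L_{V/\mathbb Q[x]}$, so $L_{V/\mathbb Q[x]}\simeq E\,dy$. Let $y_n\in\mathbb Q[x]$ be congruent to $y$ modulo $x^{n^2}$. Consider the map of $t$-adic rings
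\[
A=\mathbb Q[x,y,z][[t]]\to B=V[[t]],\qquad z\mapsto\sum_{n\ge1}\frac{y-y_n}{x^{n^2}}\,t^n.
\]
We have $\WL_{B/\mathbb Q[x][[t]]}\simeq E[[t]]\,dy$. So $\WL_{B/A}$ is the complex, in degrees $-1$ and $0$,
\[
B^2\to E[[t]],\qquad(u,v)\mapsto u+v\theta,\qquad\theta=\sum_{n\ge1}x^{-n^2}t^n.
\]
If an element of $E[[t]]$ is a quotient of two elements of $V[[t]]$, the pole orders of its coefficients grow at most linearly. Thus $\theta$ is not such a quotient, and $\h_1(\WL_{B/A})=0$. The same computation for $B_{\{x\}}=E[[t]]$ gives $\h_1(\WL_{B_{\{x\}}/A})\simeq E[[t]]$.

The space $\FX=\spf(B)$ has two points. By Proposition \ref{sections}(2), the support of $\CH^{-1}(\WCL_{\FX/\spf(A)})$ is the open point. It is not closed, so this sheaf is not coherent.
\end{parraf}

\begin{parraf}\label{ex3}
\emph{Theorem \ref{mainB} fails over general bases.} Let $B=\Fp[[x]]$, let $y\in B$ be transcendental over $\Fp(x)$, and let $A=\Fp(x,y)\cap B$. Give both rings the discrete topology. Then $\Omega^1_{B/A}=0$, and the imperfection modules have dimension $0$ at the closed point and $1$ at the generic point. In particular $L_{B/A}\not\simeq0$. But $B$ is the completion of the discrete valuation ring $A$, so $L_{B/A}\lt\Fp\simeq0$. By Nakayama's lemma $L_{B/A}\notin\Dc(B)$.
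\end{parraf}

\begin{parraf}\label{ex4}
\emph{Theorem \ref{mainC} fails over general bases.} Ferrand and Raynaud \cite[\S3]{FR} construct a one-dimensional local domain $A$ whose completion $A^*$ has a minimal prime $\mathfrak P$ such that $C=A^*_{\mathfrak P}$ is not Gorenstein. Let $B=A^*/\mathfrak P$, and let $E\subset F$ be the fraction fields of $A\subset B$. A nonzero element $t$ of the maximal ideal of $A$ acts invertibly on $L_{A^*/A}$, because $A^*/tA^*=A/tA$. As $B_t=F$,
\[
\h_2(A,A^*,B)\simeq\h_2(E,C,F)\simeq\h_3(C,F,F).
\]
This $F$-vector space is nonzero because $C$ is not a complete intersection \cite[VI.27]{An1}. So it is not finite over $B$. By Lemma \ref{modfin}, neither is $\h_2(L_{B/A})$.
\end{parraf}

\section{Deformations and infinitesimal conditions}\label{sec5}

\begin{propo}\label{ext}
Let $f\colon\FX\to\FY$ and $\FY\to\FS$ be any morphisms in $\sfn$, and let $\CF$ be a coherent $\CO_\FX$-module. For all $i$,
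\[
\ext^i_{\CO_\FX}(\LD f^*\WCL_{\FY/\FS},\CF)\simeq\ext^i_{\CO_\FX}(\LD f^*\CL_{\FY/\FS},\CF).
\]
\end{propo}

\begin{proof}
Let $\CC$ be the cone of $\CL_{\FY/\FS}\to\WCL_{\FY/\FS}$. Locally, choose the elements $t_j$ of \ref{koszul} for $\FX$ so that they include generators of an ideal of definition of $\FY$. Then $\LD f^*\CC\otimes K_n\simeq0$ for all $n$. Since Koszul complexes are self-dual up to shift, $\LD f^*\CC\lt\RGA_\FX\CO_\FX\simeq0$. As $\CF\simeq\RLA_\FX\CF$ \cite[Proposition 6.2.1]{AJL}, adjunction gives $\rshom(\LD f^*\CC,\CF)\simeq0$.
\end{proof}

\begin{parraf}\label{continuous}
Let $\FX'\inc\FX$ be a square zero thickening, either in $\sfn$ or of affine schemes. A morphism of ringed spaces $\FX\to\FY$ whose restriction to $\FX'$ is a morphism of formal schemes is itself a morphism of formal schemes. Indeed, it is local because units are detected on $\FX'$. It is continuous because ideals of definition of $\FY$ are locally finitely generated and topological nilpotence is detected on $\FX'$.
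\end{parraf}

\begin{cor}\label{deform}
Let $f'\colon\FX'\to\FY'$ be any morphism in $\sfn$, let $\FY'\inc\FY$ be a closed immersion in $\sfn$ with square zero ideal $\CN$, and let $v\colon f'^*\CN\to\CM$ be a map of coherent modules. There is a class in $\ext^2_{\CO_{\FX'}}(\WCL_{\FX'/\FY'},\CM)$ which vanishes exactly when $f'$ extends to a morphism $\FX\to\FY$ in $\sfn$ inducing $v$, with $\FX$ a square zero extension of $\FX'$ by $\CM$. The isomorphism classes of such extensions then form a torsor under $\ext^1_{\CO_{\FX'}}(\WCL_{\FX'/\FY'},\CM)$. If $\WCL_{\FX'/\FY'}\in\Dc(\FX')$, then $\WCL_{\FX/\FY}\in\Dc(\FX)$ for each of them.
\end{cor}

\begin{proof}
For ringed spaces and $\CL_{\FX'/\FY'}$, the first two assertions are \cite[III.2.1.7]{Il}. A square zero extension of $\FX'$ by a coherent module lies in $\sfn$ \cite[Proposition 4.2]{P}, and the morphisms involved lie in $\sfn$ by \ref{continuous}. Proposition \ref{ext} identifies the Ext groups. The last assertion follows from condition (3) of Theorem \ref{mainA}.
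\end{proof}

\begin{propo}\label{smooth}
Let $f\colon\FX\to\FY$ be any morphism in $\sfn$.
\begin{enumerate}
\item $f$ is formally smooth with $\om^1_{\FX/\FY}$ coherent if and only if $\WCL_{\FX/\FY}$ is a locally free module of finite rank placed in degree $0$.
\item $f$ is formally \'etale if and only if $\WCL_{\FX/\FY}\simeq0$.
\end{enumerate}
\end{propo}

\begin{proof}
Let $f$ be formally smooth with $\om^1_{\FX/\FY}$ coherent. We may assume that $\FX=\spf(B)$ and $\FY=\spf(A)$. By Lemma \ref{fsmooth}, $L_{B/A}\lt B_0$ is a finite flat $B_0$-module in degree $0$. Hence $\WL_{B/A}\in\Dc(B)$ by Lemma \ref{compare}(1). At each maximal ideal $\fn$ of $B$ we have $\h_i(\WL_{B/A}\lt k(\fn))=0$ for $i\ne0$. So $\WL_{B/A}$ is a finite projective module in degree $0$, and Proposition \ref{sections}(3) applies. If $f$ is formally \'etale, Lemma \ref{fsmooth} gives $\WL_{B/A}\simeq0$ directly.

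Conversely, let $\WCL_{\FX/\FY}$ be locally free of finite rank in degree $0$. By Theorem \ref{mainA} it is isomorphic to $\om^1_{\FX/\FY}$. Let $T\inc Z$ be a square zero thickening of affine $\FY$-schemes with ideal $\CN$, and let $u\colon T\to\FX$ be a $\FY$-morphism. Since $u$ kills an ideal of definition, Proposition \ref{sections}(1) gives $\LD u^*\CL_{\FX/\FY}\simeq u^*\om^1_{\FX/\FY}$. As $T$ is affine, $\ext^1_{\CO_T}(u^*\om^1_{\FX/\FY},\CN)=0$. By \cite[III.2.2]{Il} and \ref{continuous}, $u$ extends to $Z$, and the extensions form a torsor under $\Hom(u^*\om^1_{\FX/\FY},\CN)$. Thus $f$ is formally smooth, and it is formally \'etale if $\WCL_{\FX/\FY}\simeq0$.
\end{proof}

\end{document}
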